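\documentclass[abstracton,a4paper,headings=normal]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\sq}{\square}

\begin{document}

\title{Hamiltonian decompositions of infinite abelian Cayley graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erde and Lehner characterised the $4$-regular Cayley graphs of infinite abelian groups which decompose into Hamiltonian double-rays, into Hamiltonian circles, or into one of each. They conjectured that in every even degree the only obstruction is the parity of the finite cuts.

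We study this conjecture in arbitrary degree, for generators of infinite order. If the group has no element of order $2$, we show that the parity condition characterises when there is a decomposition into Hamiltonian double-rays. In particular, every admissible infinite circulant graph is Hamilton-decomposable, which solves a problem of Bryant, Herke, Maenhaut and Webb. If the group has an element of order $2$, we show that there is always a decomposition into Hamiltonian circles. We also prove the full conjecture whenever no two generators satisfy a relation with a small coefficient.
\end{abstract}

\section{Introduction}

A finite graph has a \emph{Hamiltonian decomposition} if its edges can be partitioned into spanning cycles. Such a graph is connected and regular of even degree, and for Cayley graphs of abelian groups nothing more is expected to be needed.

\begin{con}[Alspach \cite{A84}]
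Every connected $2k$-regular Cayley graph of a finite abelian group has a Hamiltonian decomposition.
\end{con}

The case $k=2$ is a theorem of Bermond, Favaron and Mah\'eo \cite{BFM89}. For $k\geq 3$ there are partial results, see for example \cite{L94}.

In an infinite graph two objects can play the part of a spanning cycle. A \emph{Hamiltonian double-ray} is a spanning two-way infinite path. A \emph{Hamiltonian circle} is a topological circle through all vertices in the compactification of the graph by its ends. Hamiltonian double-rays exist in all connected Cayley graphs of finitely generated infinite abelian groups, by a theorem of Nash-Williams \cite{N59}, but decompositions need not. If a finite cut has two infinite sides, then a Hamiltonian double-ray uses an odd number of its edges, whereas a Hamiltonian circle uses an even number. So a decomposition into $i$ Hamiltonian double-rays and some Hamiltonian circles requires the following.
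\begin{itemize}[leftmargin=1.5cm]
\item[(Q$_i$)] Every finite cut $F$ with two infinite sides has $|F|\equiv i \pmod 2$.
\end{itemize}

\begin{con}[Erde and Lehner \cite{EL22}]\label{c:EL}
Let $G$ be a connected $2k$-regular Cayley graph of an infinite abelian group, and let $0\leq i\leq k$. If $G$ satisfies \textup{(Q$_i$)}, then it decomposes into $i$ Hamiltonian double-rays and $k-i$ Hamiltonian circles.
\end{con}

Erde and Lehner \cite{EL22} proved this for $k=2$. Earlier, Erde, Lehner and Pitz \cite{ELP20} had found a decomposition into Hamiltonian double-rays whenever $G$ is one-ended and all generators have infinite order. In that case the parity condition is void.

For two-ended graphs with $k\geq3$, the closest work we know of is that of Bryant, Herke, Maenhaut and Webb \cite{BHMW18} on the group $\Z$. They call a connected $2k$-regular Cayley graph of $\Z$ \emph{admissible} if it satisfies (Q$_k$), and ask whether every admissible graph decomposes into Hamiltonian double-rays. They confirm this for $k=2$ and for several families of generating sets, such as $\{1,\dots,k\}$ and $\{1,2,c\}$. Already the sets $\{1,a,b\}$ with $a$ and $b$ even are left open in general.

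Our main result answers their question in every degree, and for a larger class of groups. Throughout, $S$ is a non-empty finite generating set with $S\cap(-S)=\emptyset$, so that $\Cay(\Gamma,S)$ is $2|S|$-regular.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an abelian group with no element of order $2$, generated by a set $S$ of $k$ elements of infinite order. Then $\Cay(\Gamma,S)$ has a decomposition into Hamiltonian double-rays if and only if it satisfies \textup{(Q$_k$)}.
\end{thm}

This applies to all connected locally finite Cayley graphs of non-trivial torsion-free abelian groups. For $\Z$ it reads as follows.

\begin{cor}
Let $s_1,\dots,s_k$ be distinct positive integers. Then $\Cay(\Z,\{s_1,\dots,s_k\})$ has a decomposition into Hamiltonian double-rays if and only if $\gcd(s_1,\dots,s_k)=1$ and $s_1+\dots+s_k\equiv k\pmod 2$.
\end{cor}

For the remaining groups we settle the question for circles instead.

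\begin{thm}\label{thm:circle}
Let $\Gamma$ be an abelian group with an element of order $2$, generated by a finite set $S$ of elements of infinite order. Then $\Cay(\Gamma,S)$ has a decomposition into Hamiltonian circles.
\end{thm}

Both theorems come from a result on mixed decompositions.

\begin{thm}\label{thm:mixed}
Let $\Gamma$ be a two-ended abelian group, generated by a set $S$ of $k$ elements of infinite order. Let $i_0$ be the number of $s\in S$ for which $[\Gamma:\gp s]$ is odd. Then $G=\Cay(\Gamma,S)$ satisfies \textup{(Q$_i$)} if and only if $i\equiv i_0\pmod 2$. For such $i$ with $0\leq i\leq k$, the graph $G$ decomposes into $i$ Hamiltonian double-rays and $k-i$ Hamiltonian circles in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $i=i_0$;
\item $i\geq i_0$ and $\Gamma$ has no element of order $2$;
\item $[\gp{a,b}:\gp a]\geq 6$ for all distinct $a,b\in S$.
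\end{enumerate}
\end{thm}

Part (c) places no further restriction on $i$, and its hypothesis holds for almost all $k$-sets in a given two-ended group, see Section~\ref{s:open}.

We colour the edges by their generators and then exchange colours along $4$-cycles, as is done in \cite{L94,ELP20}. In a two-ended graph each colour has only finitely many components, and they have to be modified infinitely often without closing a cycle. We control this by sweeping from one end to the other and recording, for each colour, a matching which says which pieces have been joined. This bookkeeping is that of Brauer diagrams \cite{B37}, although none of their theory is used. Parities are adjusted beforehand by periodic recolourings, which are close relatives of the lifts of cycles in \cite[Section~3]{EL22}.

\section{Preliminaries}

\subsection{Hamiltonian circles and paths}

All we need to know about circles is contained in the next lemma.

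\begin{lem}[{\cite[Section 2.1]{EL22}}]\label{l:circle}
Let $G$ be locally finite. If $G$ is one-ended, then each Hamiltonian double-ray is a Hamiltonian circle. If $G$ is two-ended, then two disjoint double-rays which cover all vertices, and which both have a tail in each end, form a Hamiltonian circle.
\end{lem}

The one-ended cases of Theorems~\ref{thm:main} and~\ref{thm:circle} therefore follow from the theorem of Erde, Lehner and Pitz quoted above. The two-ended case of Theorem~\ref{thm:main} is Theorem~\ref{thm:mixed}(b) with $i=k$. That of Theorem~\ref{thm:circle} is Theorem~\ref{thm:mixed}(a), because an element of order $2$ makes every index $[\Gamma:\gp s]$ even. So it remains to prove Theorem~\ref{thm:mixed}.

We shall use the fact that a connected Cayley graph of a finite abelian group has a Hamiltonian path, starting at any given vertex \cite{CQ81}. A matching is \emph{near-perfect} if it misses at most one vertex.

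\begin{obs}\label{o:chain}
Suppose that the vertices of a graph are partitioned into cycles $C_1,\dots,C_r$, that each $C_j$ with $j<r$ sends an edge to $C_{j+1}$, and that $C_2,\dots,C_r$ all have the same parity. Then the graph is connected and has a near-perfect matching. Indeed, even cycles have perfect matchings, and so do two odd cycles joined by an edge.
\end{obs}

\subsection{Structure of two-ended Cayley graphs}

From now on $\Gamma=\Z\oplus T$ with $T$ finite, and $G=\Cay(\Gamma,S)$ is as in Theorem~\ref{thm:mixed}. We call the projection $\varphi\colon\Gamma\to\Z$ the \emph{height}. After changing signs, we may assume that $\varphi(s)>0$ for all $s\in S$.

The edge from $y$ to $y+s$ is an \emph{$s$-edge} and is written $(y;s)$. An \emph{$s$-line} is a coset of $\gp s$, viewed as a double-ray. There are $[\Gamma:\gp s]=|T|\varphi(s)$ such lines, and we call $s$ \emph{odd} or \emph{even} according to this number. For distinct $a,b\in S$, the \emph{square} $\sq(y;a,b)$ is the cycle through $y$, $y+a$, $y+a+b$ and $y+b$.

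The cut between $\{\varphi\leq0\}$ and $\{\varphi>0\}$ has one edge on each line, so its size is congruent to $i_0$ modulo $2$. Any other finite cut with two infinite sides arises from it by moving finitely many vertices, all of even degree. This proves the first assertion of Theorem~\ref{thm:mixed}.

For $a,b\in S$ let
\[
\ell(a,b)=[\gp{a,b}:\gp a].
\]
This is the order of $b$ modulo $\gp a$, and also the number of $a$-lines in a coset of $\gp{a,b}$. It is odd whenever $a$ is odd. If $m=\ell(a,b)$ and $n=\ell(b,a)$, then every relation between $a$ and $b$ is a multiple of
\[
na=mb.
\]
In particular, if $m$ and $n$ are both even, then $\frac n2a-\frac m2b$ has order $2$.

\subsection{Patterns}

A \emph{colouring} is a map $E(G)\to S$ whose colour classes are spanning and $2$-regular. An $s$-edge is \emph{clean} if it has colour $s$, and \emph{dirty} otherwise. A square is clean if all its edges are. In the \emph{standard} colouring every edge is clean.

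A \emph{pattern} is a colouring which has no monochromatic cycle and is invariant under some translation of infinite order. The components of colour $c$ in a pattern are double-rays, called \emph{$c$-strands}.

Every strand meets all sufficiently high or all sufficiently low cuts between consecutive heights, and these cuts have bounded size. So there are finitely many strands. Hence there is $\omega\in\Gamma$ of positive height which preserves the pattern and shifts each strand along itself. It follows that each strand runs from the lower end of $G$ to the upper end, and we orient it this way.

\begin{dfn}
Let $a,b\in S$ be distinct, and put $K=\gp{a,b}$, $m=\ell(a,b)$ and $n=\ell(b,a)$. If one of the two generators is a multiple of the other, let it be $b$. To \emph{twist} the pair $\{a,b\}$ is to exchange the colours $a$ and $b$ on the following edges, for all $j\in\Z$.
\begin{enumerate}[label=(\Roman*)]
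\item If $m,n\geq2$, put $\sigma=a+b$ and $p=m+n$, and take $(j\sigma;a)$ and $(j\sigma+a;b)$.
\item If $m=1$, so that $b=na$, put $\sigma=b-a$ and $p=n-1$, and take $(j\sigma;a)$ and $(j\sigma;b)$.
\end{enumerate}
We call $a$ and $b$ \emph{mates}. In both cases $K/\gp\sigma$ is cyclic of order $p$ and generated by $a$. The vertices in $ja+\gp\sigma$ are said to have \emph{level} $j\in\Z_p$.
\end{dfn}

\begin{lem}\label{l:twist}
Twisting disjoint pairs in the standard colouring gives a pattern in which each clean edge $(y;s)$ is oriented from $y$ to $y+s$. For each twisted pair $\{a,b\}$ the following hold.
\begin{enumerate}
\item Outside $K$, the $a$-strands and $b$-strands are lines. Inside $K$, the number of $b$-strands is $n-1$, and the number of $a$-strands is $m-1$ in case \textup{(I)} and $2$ in case \textup{(II)}. For either colour, translation by $\sigma$ permutes the strands in $K$ cyclically.
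\item If $p\geq2$ and $c\in\{a,b\}$, then each $c$-strand in $K$ contains $p-1$ consecutive clean edges of each $c$-line in $K$.
\item In case \textup{(I)}, each dirty edge $(y;c)$ with $c\in\{a,b\}$ is oriented from $y+c$ to $y$.
\end{enumerate}
In particular, a twist changes the parity of the number of strands in both of its colours.
\end{lem}

\begin{proof}
In case (I), a component of colour $a$ in $K$ alternates between $p-1$ clean steps $+a$ and one dirty step $-b$. Such a block of $p$ steps visits every level once. Since $pa=m\sigma$, it advances by $(p-1)a-b=(m-1)\sigma$. Symmetrically, a block of colour $b$ advances by $(n-1)\sigma$.

In case (II) the blocks again visit every level once. They advance by $(p-1)a+b=2\sigma$ and by $(p-1)b+a=(n-1)\sigma$.

All these elements have positive height, which gives the orientations and the numbers of strands. Finally, each dirty step moves a $c$-strand to the next $c$-line in the cyclic group $K/\gp c$, and this gives~(2).
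\end{proof}

\section{Hamiltonian decompositions of two-ended Cayley graphs}

\subsection{Reducing the number of strands}

Fix a pattern as in Lemma~\ref{l:twist}, possibly with no twisted pairs. A \emph{move} is a recolouring of finitely many edges of the pattern which yields a colouring. It \emph{involves} the colours whose classes it changes. To perform a finite sequence of moves, we first translate them by rapidly increasing multiples of $\omega$. Then, on every strand, the endpoints of the edges recoloured by one move come well before those of the next.

A \emph{state} specifies, for each colour, a near-perfect matching on the set of its strands. Matched strands are called \emph{linked}. Given a state and a sequence of moves, cut each strand below all the moves and discard its lower part. Call the first remaining vertex its \emph{root}. Join the roots of linked strands by auxiliary edges, and then perform the moves. The sequence is \emph{legal} for a colour if no cycle of this colour arises, and it is \emph{legal} if this holds for all colours.

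After a legal sequence, each colour consists of double-rays and at most one ray, and their tails are the upper tails of the strands. We obtain a new state by linking two strands if their upper tails lie in the same component. The legality of further moves, and the states they produce, depend only on this new state.

A component is \emph{rooted} if it contains a root. A colour is \emph{reducible} if from every state there is a legal sequence after which only one component of this colour is rooted.

\begin{lem}\label{l:reduce}
If every colour is reducible, then $G$ has a colouring in which colour $c$ is a Hamiltonian double-ray if the number of $c$-strands of the pattern is odd, and a Hamiltonian circle if it is even.
\end{lem}

\begin{proof}
Starting from any state, reduce each of the $k$ colours in turn, and call this a round. There are finitely many states, so some positive number of consecutive rounds forms a legal sequence $W$ from a state back to itself. Perform all translates of $W$ by multiples of $L\omega$, where $L$ is large.

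The resulting colouring is periodic. A monochromatic cycle in it would already be produced by finitely many consecutive copies of $W$, and these form a legal sequence. So we have obtained a new pattern.

Fix a colour $c$, and a stretch $U$ of moves in which $c$ is reduced. On each old $c$-strand choose an unchanged edge between $U$ and the earlier moves, and another between $U$ and the later moves. This divides the vertices into a lower, a finite middle, and an upper part. The chosen edges are the only edges of colour $c$ between different parts.

Each new $c$-strand contains a path through the middle part from a lower chosen edge to an upper one. When $U$ is performed on its own, this path joins a root to an upper tail. Only one component is rooted, and it has at most two tails. So there are one or two new $c$-strands.

Each new $c$-strand uses an odd number of the lower chosen edges, so the numbers of old and new $c$-strands have the same parity. Now apply Lemma~\ref{l:circle}.
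\end{proof}

Let $\alpha$ and $\beta$ be distinct $c$-strands. A move or a sequence \emph{acts on $c$ as $e(\alpha,\beta)$} if it creates no cycle of colour $c$ by itself, joins the lower tails of $\alpha$ and $\beta$, joins their upper tails, and leaves the two tails of every other $c$-strand joined. This is legal for $c$ exactly when $\alpha$ and $\beta$ are not linked. It then merges their components, and creates a new unrooted component whose tails are those of $\alpha$ and $\beta$. The action is \emph{trivial} if no cycle is created and the two tails of every $c$-strand remain joined.

Call $\{\alpha,\beta\}$ \emph{free} if, from every state in which $\alpha$ and $\beta$ are not linked, some legal sequence acts on $c$ as $e(\alpha,\beta)$. This sequence may change the states of other colours. The free pairs are the edges of a graph $H_c$ on the set of $c$-strands.

\begin{lem}\label{l:free}
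If $H_c$ is connected and has a near-perfect matching, then $c$ is reducible.
\end{lem}

\begin{proof}
Let $M$ be the matching. Go through its pairs, and apply $e$ to each one which is not linked at the time. Afterwards the state of $c$ is $M$.

Call the pairs of $M$, and the unmatched strand if there is one, \emph{blocks}. Enumerate them as $B_1,\dots,B_r$ so that $B_2,\dots,B_r$ are pairs, each joined in $H_c$ to an earlier block.

For $j=r,r-1,\dots,2$ in turn, write $B_j=\{\alpha,\alpha'\}$, where $\{\alpha,\beta\}$ is free for some $\beta$ in an earlier block. Apply $e(\alpha,\beta)$ and then $e(\alpha,\alpha')$. This is legal and restores $M$. It leaves the component of $B_j$ unrooted, and does not affect later blocks. In the end only the component of $B_1$ is rooted.
\end{proof}

\subsection{Switching squares}

To \emph{switch} a cycle which alternates between two colours is to exchange these colours on it. Suppose that we switch a square whose two edges of colour $c$ point in the same direction, as they always do in a clean square. If these edges lie on distinct strands $\alpha$ and $\beta$, then the switch acts on $c$ as $e(\alpha,\beta)$. If they lie on the same strand, then it reverses the segment between them, and so acts trivially.

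\begin{lem}\label{l:domino}
Let $\sq(y-a;a,b)$ and $\sq(y;a,b)$ be clean, and let $(y;a)$ and $(y+b;a)$ lie on distinct strands $\alpha$ and $\alpha'$. Suppose that the edges $(y-a;b)$, $(y;b)$ and $(y+a;b)$ lie on a single strand or on three different strands. Then $\{\alpha,\alpha'\}$ is free, by a switch involving only $a$ and $b$.
\end{lem}

\begin{proof}
Both switches act on $a$ as $e(\alpha,\alpha')$. The strand through $(y;b)$ is linked to at most one other strand, so one of them is legal for $b$.
\end{proof}

The hypothesis on the three $b$-edges holds whenever their strands are lines and $\ell(b,a)\neq2$. The next lemma also deals with the case $\ell(b,a)=2$.

\begin{lem}\label{l:coset}
Let $a,b\in S$ be distinct, and let $C$ be a coset of $\gp{a,b}$ in which all $a$-edges and $b$-edges are clean. Let $m=\ell(a,b)$, and let $\alpha_j=\alpha_0+jb$, for $j\in\Z_m$, be the $a$-lines in $C$. The following can be done by legal sequences involving only $a$ and $b$.
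\begin{enumerate}
\item If $m\geq3$ and $\alpha_j,\alpha_{j+1}$ are not linked, we can act on $a$ as $e(\alpha_j,\alpha_{j+1})$ followed by $e(\alpha_{j-1},\alpha_j)$. We denote this action by $D_j$.
\item If $m\geq2$ and $\alpha_j$ is linked to a strand other than $\alpha_{j\pm1}$, we can break this link.
\item If $m\geq 3$ is odd, we can reach a state in which $\alpha_0,\alpha_1$ are not linked.
\item If $C=\Gamma$, we can reduce $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $n=\ell(b,a)$ and take $y\in\alpha_j$.

(1) If $n\neq2$, apply Lemma~\ref{l:domino} twice. If $n=2$, then $2a=mb$, and we switch $\sq(y;a,b)$ and $\sq(y+a-b;a,b)$ in a single move. This acts on $a$ as $D_j$. The two $b$-lines in $C$ become
\[
\dots,\ y-b,\ y,\ y+a,\ y+mb,\ y+(m+1)b,\ \dots
\]
and
\[
\dots,\ y+a-b,\ y+(m-1)b,\ y+(m-2)b,\ \dots,\ y+b,\ y+a+b,\ \dots,
\]
so the action on $b$ is trivial.

(2) If $n\neq2$, apply $e(\alpha_j,\alpha_{j+1})$ using Lemma~\ref{l:domino}. If $m\geq3$, apply $D_j$. In the remaining case $2a=2b$, and we switch the cycle through $y$, $y+a$, $y+a-b$ and $y+b$. In each of the two colours this exchanges the upper tails of the two lines in $C$. So it is always legal, and it passes the link of $\alpha_j$ to $\alpha_{j+1}$.

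(3) Some pair $\alpha_j,\alpha_{j+1}$ is not linked. After $D_j$, the pair $\alpha_{j-2},\alpha_{j-1}$ is not linked. Since $m$ is odd, repeating this reaches every consecutive pair.

(4) There is nothing to do if $m\leq2$. Otherwise, say that we are at stage $r$ if $\alpha_1,\dots,\alpha_{2r}$ are linked among themselves and their components are unrooted. Applying any legal $D_j$ and renumbering brings us to stage $1$.

Suppose that we are at stage $r$ and $2r+3\leq m$. If $\alpha_{2r+2},\alpha_{2r+3}$ are not linked, then $D_{2r+2}$ leads to stage $r+1$. If they are linked, then $D_{2r+1}$ is legal. Its first half leads to stage $r+1$, and its second half only merges two of the unrooted components, so we remain there. Eventually just one or two strands are left, and they belong to a single component.
\end{proof}

\begin{lem}\label{l:standard}
In the standard colouring every colour is reducible.
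\end{lem}

\begin{proof}
Let $a\in S$. If $\Gamma=\gp a$ there is nothing to prove, and if $\Gamma=\gp{a,b}$ for some other $b\in S$ we use Lemma~\ref{l:coset}(4). So assume that neither holds.

Let $b\in S\setminus\gp a$, and let $y$ lie on an $a$-line $\alpha$. The $b$-edges of $\sq(y;a,b)$ lie on lines $\beta$ and $\beta+a$. If these are linked, choose $c\in S\setminus\gp{a,b}$. Then $\beta+a\neq\beta\pm c$, so Lemma~\ref{l:coset}(2), applied to $b$ and $c$, breaks the link without involving $a$. Switching the square now shows that $\{\alpha,\alpha+b\}$ is free.

Thus $H_a$ contains a connected Cayley graph of $\Gamma/\gp a$, and hence a Hamiltonian path. Lemma~\ref{l:free} applies.
\end{proof}

\subsection{Groups with no element of order 2}

In this subsection $|T|$ is odd, so the parity of a generator is that of its height. Let $\Gamma_0$ and $\Gamma_1$ be the sets of vertices of even and odd height. Since $S$ generates $\Gamma$, some generator is odd.

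Call a pair of even generators \emph{mixed} if exactly one of their heights is divisible by $4$. We fix a pattern in which \emph{only pairs of even generators are twisted, and at most one twisted pair is mixed}. Then all dirty edges lie within $\Gamma_0$, and the strands of odd colours are lines. For each twisted pair which is not mixed, $4$ divides $\varphi(\sigma)$.

\begin{lem}\label{l:odd}
Every odd colour $x$ is reducible.
\end{lem}

\begin{proof}
For an $x$-line $\xi$ and $c\in S\setminus\gp x$, call the edges $(y;c)$ with $y\in\xi$ the \emph{rungs} of $(\xi,c)$. Call $(\xi,c)$ \emph{good} if $\{\xi,\xi+c\}$ is free. If $c$ is odd, then $(\xi,c)$ is good by Lemma~\ref{l:domino}. If $c$ is even, then the rungs lie alternately in $\Gamma_0$ and $\Gamma_1$.

\smallskip\noindent\emph{Step 1: $c$ is even and some rung $(y;c)$ in $\Gamma_0$ is clean.}
Let $\beta$ be the strand through this rung, and let $\alpha=y+x+\gp c$. If $2x\notin\gp c$, then $(\xi,c)$ is good by Lemma~\ref{l:domino}. So let $2x\in\gp c$. Switching $\sq(y;x,c)$ is legal for $c$ unless $\alpha$ and $\beta$ are linked. Suppose that they are. There are three cases.

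If some even generator $c'$ lies outside $\gp c$, apply Lemma~\ref{l:coset}(2) to $c$ and $c'$ in the coset $\alpha+\gp{c,c'}\subseteq\Gamma_1$. This breaks the link without involving $x$.

Next suppose that all even generators lie in $\gp c$, and that some generator $x'$ lies outside $\gp{x,c}$. Then $x'$ is odd, and all dirty edges lie within $\gp c$. The lines $y+\gp c$ and $\alpha+x'$ are distinct, so at least one of them differs from $\gp c$. Hence for some $\gamma\in\{\alpha,\beta\}$, both $\gamma$ and $\gamma+x'$ are lines of clean edges, and $\gamma+x'\notin\{\alpha,\beta\}$. By Lemma~\ref{l:domino} we can apply $e(\gamma,\gamma+x')$. Again this breaks the link without involving $x$.

In the last case $\Gamma=\gp{x,c}$, so $\gp c=\Gamma_0$ and $\alpha=\Gamma_1$. If $c$ is not twisted, then $x$ is reducible by Lemma~\ref{l:coset}(4), and the proof is complete. Otherwise the mate of $c$ is a multiple of $c$, and the $c$-strands in $\Gamma_0$ are $\beta$ and $\beta+\sigma$. Since $j=[\Gamma:\gp x]$ is odd, switching the clean square $\sq(y+j\sigma;x,c)$ acts on $c$ as $e(\alpha,\beta+\sigma)$, which is legal. It acts on $x$ as $e(\xi,\xi+c)$.

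So we may assume that every $(\xi,c)$ as in Step~1 is good.

\smallskip\noindent\emph{Step 2: all rungs in $\Gamma_0$ are dirty.}
The dirty $c$-edges start in a single coset of $\gp\sigma$, where $\sigma$ belongs to the pair containing $c$. So $2x\in\gp\sigma$, and this pair is the mixed one. Write it as $\{a,b\}$ with $4\mid\varphi(b)$. As $na=mb$, and $m,n$ are not both even, $m$ is odd and $n$ is even. We show that $(\xi,c)$ is good if $c=a$.

Let $(y;a)$ be a dirty rung, let $\nu$ be the $b$-strand containing it, and put $z=y+x\in\Gamma_1$. Consider the move which first switches the clean square $\sq(z;a,b)$, giving $(z;a)$ the colour $b$, and then switches $\sq(y;x,a)$. It acts as follows.
\begin{itemize}
\item On $x$ it acts as $e(\xi,\xi+a)$.
\item On $a$ it acts trivially if $m=1$, and as $e(z+\gp a,\,z+b+\gp a)$ if $m\geq3$.
\item In colour $b$ it removes one edge from each of the three distinct strands $\nu$, $z+\gp b$ and $z+a+\gp b$. The only lower tails it joins are those of $\nu$ and of one of the two lines, say $\mu$.
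\end{itemize}
By Lemma~\ref{l:coset}(3) we may first reach, without involving $x$, a state in which the move is legal for $a$.

Now let $h=2m(n-1)x$. Since $2x\in\gp\sigma\subseteq K$, the element $h$ lies in each of $\gp x$, $\gp a$ and $\gp{(n-1)\sigma}$. So translation by $h$ preserves the colours $x$, $a$ and $b$, and fixes all $x$-lines, all $a$-lines and $\nu$. It does not fix $\mu$, because $\varphi(h)\equiv2\pmod4$. At most one of $\mu$ and $\mu+h$ is linked to $\nu$. Hence the move or its translate by $h$ is legal for $b$ as well, and $(\xi,a)$ is good.

\smallskip\noindent\emph{Step 3: the graph $H_x$.}
If every $(\xi,c)$ is good, then $H_x$ has a Hamiltonian path. Otherwise we are in the situation of Step~2, and only pairs $(\xi,b)$ can fail to be good. If $b\in\gp a$, then $S\setminus\{b\}$ generates $\Gamma$, and again there is a Hamiltonian path.

So let the mixed pair be of type (I). If $(\xi,b)$ is not good, then $\xi\subseteq a+\gp{\sigma,x}$. Moreover $a\notin\gp{\sigma,x}$, since $\gp{\sigma,x}\cap\Gamma_0=\gp\sigma$. It follows that for every $\xi$, one of $(\xi,b)$ and $(\xi+a,b)$ is good. It also follows that the $x$-lines in each coset of $\gp{x,a}$ form an odd cycle in $H_x$. Any two such cycles which differ by a generator are joined by an edge of $H_x$. Order them along a Hamiltonian path in the Cayley graph of $\Gamma/\gp{x,a}$, and apply Observation~\ref{o:chain}.

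In each case $x$ is reducible by Lemma~\ref{l:free}.
\end{proof}

\begin{lem}\label{l:even}
Every even colour is reducible.
\end{lem}

\begin{proof}
Fix an odd generator $t$. Since $\Gamma/\gp t$ has odd order, we have the following in every state.
\begin{itemize}[leftmargin=1.2cm]
\item[$(*)$] For all $y,u\in\Gamma$ and $r\geq0$ there is $y'\in y+\gp{2^ru}$ such that the $t$-lines through $y'$ and $y'+u$ are equal or not linked.
\end{itemize}
Indeed, if $u\notin\gp t$, then these pairs of lines run through all edges of a cycle.

For an even generator $c$, let $K_c$ be the subgroup $K$ of its pair if $c$ is twisted, and let $K_c=\emptyset$ otherwise. We show that three kinds of pairs of $c$-strands are free.

\smallskip\noindent\emph{Claim A. If $x$ is odd and the $c$-lines $\alpha$ and $\alpha+x$ avoid $K_c$, then $\{\alpha,\alpha+x\}$ is free, by a move involving only $c$ and $x$.}

This is immediate from Lemma~\ref{l:domino}.

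\smallskip\noindent\emph{Claim B. Let $c$ be twisted, with a mate other than $2c$. Let $\nu\subseteq K_c$ be a $c$-strand and let $\beta\subseteq K_c-t$ be a $c$-line. Then $\{\nu,\beta\}$ is free. The moves involve only $c$, $t$ and, if $c$ is twice its mate, this mate.}

If $p\geq3$, then $\nu$ contains two consecutive clean edges of $\beta+t$, and Lemma~\ref{l:domino} applies.

If $p=2$, then the pair is $\{a,3a\}$, and translation by $4c\in\gp{2\sigma}$ fixes $\nu$. Take a clean edge $(y;c)$ of $\nu$ on $\beta+t$. By $(*)$, switching one of the squares $\sq(y-t+4jc;c,t)$ is legal for $t$. Each of these switches acts on $c$ as $e(\nu,\beta)$.

Now let $p=1$, so that the pair is $\{a,b\}$ with $c=b=2a$. All $a$-edges and $b$-edges in $K=\gp a$ are dirty. The $b$-strand $\nu$ is the $a$-line $K$, and the $a$-strands in $K$ are the two $b$-lines. For $y\in K$ we define two moves.

The move $X(y)$ switches $\sq(y;a,b)$, which makes this square clean, and then switches $\sq(y;a,t)$. It acts trivially on $b$. In colour $a$ it joins
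\begin{itemize}
\item the lower tails of $y+\gp b$ and $K+t$,
\item the lower tail of $y+a+\gp b$ and the upper tail of $K+t$, and
\item the upper tails of the two $a$-strands in $K$.
\end{itemize}
Choose $y$ modulo $\gp b$ so that $y+\gp b$ is not linked to $K+t$, and then use $(*)$ with $u=a$ and $r=1$. This shows that from every state some $X(y)$ is legal. Afterwards, the two $a$-strands in $K$ are linked and their component is unrooted.

The move $Y(y)$ consists of $X(y)$ followed by switching $\sq(y-t;b,t)$. It acts on $a$ in the same way as $X(y)$. After $X(y)$, the strand $\nu$ passes through $y,\,y+2a,\,y+a,\,y+3a$ in this order. So $Y(y)$ acts on $b$ as $e(\nu,\,y-t+\gp b)$.

As for $t$, if $a\notin\gp t$, then the $t$-lines $\tau_0,\tau_1,\tau_2$ through $y,\,y+a,\,y+2a$ are distinct, and $Y(y)$ acts as $e(\tau_0,\tau_2)$ followed by $e(\tau_0,\tau_1)$. This is legal provided that $\tau_0$ and $\tau_2$ are not linked. If $a=jt$, then $j\geq2$, and the four affected $t$-edges start at $y-t$, $y$, $y+jt$ and $y+(2j-1)t$. The two switches then reverse nested segments of one line, so the action is trivial.

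To realise $e(\nu,\beta)$, first apply a legal move $X(y')$. Now $K+t$ is linked to neither $a$-strand in $K$, so every $Y(y)$ is legal for $a$. By $(*)$ with $u=b$ and $r=0$, some $Y(y)$ with $y\in\beta+t$ is legal for $t$. This proves Claim~B.

\smallskip\noindent\emph{Claim C. If $\alpha\subseteq\Gamma_1$ is a $c$-line and $c'\notin\gp c$ is an even generator, then $\{\alpha,\alpha+c'\}$ is free.}

Take $y\in\alpha$. Switching the clean square $\sq(y;c,c')$ is legal for $c'$ unless its $c'$-edges lie on two linked lines in $\Gamma_1$. By Claims A and B, every $c'$-line in $\Gamma_1$ forms a free pair with a strand in $\Gamma_0$, with at most one exception: the line $\gp{c'}-t$, when the mate of $c'$ is $2c'$. So we can use such a pair to break the link. Since $c'\neq2c$, this does not involve $c$. Claim~C follows.

\smallskip
We now examine $H_c$. Let $\Delta$ be the subgroup generated by the even generators. By Claim~C, the $c$-lines in a coset $C\subseteq\Gamma_1$ of $\Delta$ lie in one component of $H_c$.

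Let $x$ be an odd generator, possibly $t$. If $C\neq\Delta-t$, then two applications of Claim~A connect $C$ to $C+t+x$. Since $t+x$ has finite order modulo $\Delta$, going round the other way gives the same for $C=\Delta-t$. The elements $t+x$ together with $\Delta$ generate $\Gamma_0$. So all $c$-lines in $\Gamma_1$ lie in one component of $H_c$.

Claim~A matches each $c$-line $\alpha\subseteq\Gamma_0\setminus K_c$ with $\alpha-t$. If $c$ is not twisted, this is a perfect matching. Otherwise it leaves the strands in $K_c$ and the lines in $K_c-t$, whose numbers differ by one. Unless the mate of $c$ is $2c$, Claim~B joins each of the former to each of the latter. In these cases $H_c$ is connected and has a near-perfect matching, and Lemma~\ref{l:free} applies.

If the mate of $c$ is $2c$, first apply a legal move $X(y)$. The two $c$-strands in $K_c$ then form an unrooted component, which we leave alone. The other strands induce a connected subgraph of $H_c$, with a matching which misses only $K_c-t$. The proof of Lemma~\ref{l:free}, applied to this subgraph, reduces $c$.
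\end{proof}

\subsection{Pairs without small relations}

We return to arbitrary $T$. Let $\{a,b\}$ be a twisted pair with $m,n\geq6$. Call two strands of colour $a$, or of colour $b$, \emph{consecutive} if they differ by $\sigma$. In each coset of $K$, this arranges the strands of either colour in a cycle of length at least $5$. A square $\sq(v;a,b)$ is clean unless $v\in K$ and $v$ has level $0$ or $1$.

\begin{lem}\label{l:prepare}
Let $\{a,b\}$ be as above, and let $C$ be a coset of $K$.
\begin{enumerate}
\item Every pair of consecutive strands in $C$ is free.
\item Suppose that we are given a pair of $a$-strands and a pair of $b$-strands, each with at least one member in $C$. From every state, some legal switch involving only $a$ and $b$ leaves both pairs unlinked.
\end{enumerate}
\end{lem}

\begin{proof}
In a clean square $\sq(v;a,b)$, the edges of either colour lie on the strands through $v$ and $v+\sigma$. We claim that any $a$-strand and any $b$-strand in $C$ share a vertex $v$ for which this square is clean.

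For $C\neq K$ this is clear. An $a$-strand in $K$ contains a path whose vertices have levels $2,\dots,p-1$. For each vertex $v$ of this path, $v+a$ and $v+\sigma$ lie on the same $b$-strand. So the path visits consecutive $b$-strands, and it visits all of them since $p-2\geq n-1$.

Thus one switch can act as $e$ on any consecutive pair of $a$-strands in $C$ and, at the same time, on any consecutive pair of $b$-strands in $C$. Each colour has an unlinked consecutive pair, which gives~(1).

For (2) we may now treat the two colours separately. Let $\{\alpha,\beta\}$ be the given pair, with $\alpha\subseteq C$. If it is linked, use $\alpha$ and a strand consecutive to $\alpha$ other than $\beta$. If it is not, use an unlinked consecutive pair which is neither $\{\alpha,\beta\}$ nor the pair of strands linked to $\alpha$ and $\beta$. In a cycle of length $r\geq5$ this excludes at most $\lfloor r/2\rfloor+2<r$ pairs.
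\end{proof}

\begin{lem}\label{l:wide}
Suppose that $m,n\geq6$ for every twisted pair, and that $\ell(c,x)\neq2$ for all $x\in S$ whenever $c$ is not twisted. Then every colour is reducible.
\end{lem}

\begin{proof}
Fix $x\in S$. Let $\Lambda$ be generated by $x$ and its mate, or by $x$ alone if $x$ is not twisted. We claim that for each coset $C$ of $\Lambda$ and each $c\in S\setminus\Lambda$, some $x$-strand in $C$ forms a free pair with an $x$-strand in $C+c$.

The claim suffices. Order the cosets along a Hamiltonian path in the Cayley graph of $\Gamma/\Lambda$, starting at $\Lambda$. If $x$ is not twisted, we obtain a Hamiltonian path of $H_x$. If $x$ is twisted, we use Lemma~\ref{l:prepare}(1) and Observation~\ref{o:chain}. Either way Lemma~\ref{l:free} applies.

To prove the claim, fix an $x$-line $\xi\subseteq C$. Call $y\in\xi$ \emph{usable} if $(y;x)$ and $(y+c;x)$ are clean. At most one of $\xi$ and $\xi+c$ contains dirty edges. So the unusable vertices form a periodic subset of $\xi$ of density at most $1/12$.

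If $c$ is not twisted, take two successive usable vertices and apply Lemma~\ref{l:domino}. So suppose that $c$ belongs to a twisted pair $\{a,b\}$, to which $K$, $\sigma$ and $p$ now refer. This pair does not contain $x$. A twist of type (I) is symmetric in $a$ and $b$ up to translation, so we may take $c=a$. Let $q$ be the order of $x$ modulo $\gp\sigma$. Among the rungs $(y;a)$ with $y\in\xi$, either none or every $q$-th is dirty.

Suppose first that none is dirty, or that $q\neq2$. Then the vertices $y$ for which $(y;a)$ and $(y+x;a)$ have the same colour have density at least $1/3$. Fix a usable one. By Lemma~\ref{l:twist} the two rungs point in the same direction. If their strands are linked, unlink them by Lemma~\ref{l:prepare}(2). Then switch $\sq(y;x,a)$.

It remains to treat the case in which every second rung is dirty. Fix a usable $y$ such that $(y;a)$ is dirty, and put $z=y+x$. Either $z\notin K$ or $z$ has level $p/2$. As $p\geq12$, the squares $\sq(z;a,b)$ and $\sq(z-b;a,b)$ are clean, and contain neither $y$ nor $y+a$.

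Let $\nu$ be the $b$-strand containing $(y;a)$, and let $\mu\neq\mu'$ be the $b$-strands through $z$ and $z+a$. Our move first switches $\sq(z;a,b)$ if $\nu\neq\mu$, and $\sq(z-b;a,b)$ if $\nu=\mu$. This gives $(z;a)$ the colour $b$. It then switches $\sq(y;x,a)$. The move has the required action on $x$, and it acts on $a$ as $e$ on two strands in $z+K$.

In colour $b$ it deletes one edge from each of $\nu$, $\mu$ and $\mu'$. It adds the edges
\[
\{y,z\},\qquad \{y+a,\,z+a\},\qquad \{z\pm b,\,z+a\pm b\},
\]
with the minus signs if $\nu=\mu$. The deletions leave a finite path only if $\nu\in\{\mu,\mu'\}$, and then they leave exactly one. Recall that $\nu$ runs from $y+a$ to $y$. If $\nu=\mu'$, the ends of this path are $\{y,\,z+a\}$ or $\{z+a+b,\,y+a\}$. If $\nu=\mu$, they are $\{y,\,z-b\}$ or $\{z,\,y+a\}$. None of these pairs is an added edge, so the move creates no cycle by itself.

At most three $b$-strands are affected. So at most one pair of lower tails is joined, and such a pair includes $\mu$ or $\mu'$. By Lemma~\ref{l:prepare}(2), applied in $z+K$, we can first reach a state in which the move is legal for both $a$ and $b$. This proves the claim.
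\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
In the standard colouring, exactly $i_0$ colours have an odd number of strands. So (a) follows from Lemmas~\ref{l:standard} and~\ref{l:reduce}.

For (b), choose $i-i_0$ even generators. Pair them up according to their heights modulo $4$, so that at most one pair is mixed, and twist these pairs. By Lemma~\ref{l:twist}, exactly $i$ colours now have an odd number of strands. Lemmas~\ref{l:odd}, \ref{l:even} and~\ref{l:reduce} give the decomposition.

For (c), twist $|i-i_0|/2$ disjoint pairs, consisting of even generators if $i>i_0$ and of odd generators if $i<i_0$. Then apply Lemmas~\ref{l:wide} and~\ref{l:reduce}.
\end{proof}

\section{The remaining cases of the conjecture}\label{s:open}

If $\ell(a,b)\leq5$, then $\varphi(a)$ divides $60\varphi(b)$. So for fixed $\Gamma$ and $k$, the hypothesis of Theorem~\ref{thm:mixed}(c) fails for only an $O(\log N/N)$ proportion of the $k$-sets with heights in $\{1,\dots,N\}$.

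For generators of infinite order, Conjecture~\ref{c:EL} can now fail only for such exceptional sets, and only if $|T|$ is odd and $i<i_0$, or $|T|$ is even and $i>0$. We do not settle these cases in general, although Lemma~\ref{l:wide} covers some of them. For example, if $|T|$ is even, then it gives a decomposition into Hamiltonian double-rays as soon as $S$ can be partitioned into pairs $\{a,b\}$ with $\ell(a,b),\ell(b,a)\geq6$.

Generators of finite order are allowed in the $4$-regular theorems of \cite{EL22}, but not in ours. In higher degree they lead to a question about finite graphs. Let $X$ be a connected $2d$-regular Cayley graph of a finite abelian group $T$. The Cartesian product of $X$ with a double-ray is a $(2d+2)$-regular Cayley graph of $\Z\oplus T$. Any decomposition of it as in Conjecture~\ref{c:EL} partitions the edges of each copy of $X$ into $d+1$ forests of paths. A proof of the whole conjecture would therefore establish the linear arboricity conjecture of Akiyama, Exoo and Harary \cite{AEH80} for all such graphs $X$. We are not aware of a proof of this special case.

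\end{document}
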